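# Private Everlasting Prediction: Nearly Linear in the VC Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that every concept class of VC dimension $d$ has an $(\varepsilon,\delta)$-private everlasting predictor with error $\alpha$ that uses $\tilde O(d/(\alpha\varepsilon^2))$ labeled examples. Naor, Nissim, Stemmer and Yan (NeurIPS 2023) introduced the model, proved the bound $\tilde O(d^2/(\alpha\varepsilon^2))$, and asked whether the dependence on $d$ can be made linear. Our bound answers this question up to logarithmic factors. For constant $\varepsilon$, it nearly matches the sample complexity of learning without privacy. If only the training set must be protected, we obtain $\tilde O(d/(\alpha\varepsilon))$, which is nearly optimal in all three parameters.

The proof has two main parts: (1) a predictor, built from a robustness score, whose sensitivity on a typical query does not grow with $d$, and (2) an online form of the reduction from privacy to robust identifiability that Chen, Ding, Hua and Steurer (2024) used for random graphs.

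## 1 Introduction

A classifier trained on personal records can reveal those records. Differential privacy [DMNS06] prevents this, but it sharply limits what can be learned. Without privacy, the sample complexity of a concept class is governed by its VC dimension. With privacy, a class is learnable only if its Littlestone dimension is finite [ALMM19]. Upper bounds in terms of that dimension have improved greatly [BLM20, MY26], but they cannot help with thresholds over the rationals, whose Littlestone dimension is infinite.

In many applications the classifier is never published, and users only submit points and receive labels. Dwork and Feldman [DF18] showed that a single prediction can be made privately for every VC class. The standard way to answer many queries is a noisy vote among classifiers trained on disjoint parts of the data. For queries drawn from the data distribution, this approach leads to sample bounds that scale as $d^{3/2}$ in the VC dimension $d$ [BTT18, NB20, LZCW21]. These results treat the queries as public.

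Naor, Nissim, Stemmer and Yan [NNSY23] proposed *private everlasting prediction*, in which an endless stream of queries is answered and both the training set and the queries are protected. They proved that $\tilde O(d^2/(\alpha\varepsilon^2))$ examples suffice for every class, and left open whether the dependence on $d$ can be linear. Stemmer [Ste24] strengthened the model. He also gave efficient constructions for decision stumps and axis-aligned rectangles, the latter with linear dependence on the dimension. To our knowledge, the quadratic bound is still the best known for general classes. The question is therefore:

> *Does every concept class have a private everlasting predictor whose sample complexity is nearly linear in its VC dimension?*

We prove that it does. Our bound saves a factor of $d$ over [NNSY23] and, up to logarithms, loses nothing in the other parameters.

The starting point is an idea from private estimation. Chen, Ding, Hua and Steurer [CDHS24], building on [HKMN23, AUZ23], estimate the edge density of a random graph as follows. They call a graph regular if it passes certain tests. They prove *identifiability*: two regular graphs with a large common part give nearly the same estimate. They then use the distance from the input to a suitable regular graph as a score of sensitivity one. We carry this scheme over to an interactive problem, where the tests are supplied one at a time by an adversary and are themselves private.

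### 1.1 Results

Throughout, $\mathcal C\subseteq\{0,1\}^{\mathcal X}$ has VC dimension $d\ge1$, and $\alpha,\beta,\varepsilon,\delta\in(0,1]$. We take $\mathcal X$ to be countable only to avoid questions of measurability. For a distribution $\mathcal D$ on $\mathcal X$, let $\operatorname{dist}(g,h)=\Pr_{x\sim\mathcal D}[g(x)\ne h(x)]$.

**Definition 1.1 (Closeness).** Random variables $Y,Y'$ are *$(\varepsilon,\delta)$-close* if $\Pr[Y\in E]\le e^\varepsilon\Pr[Y'\in E]+\delta$ for every event $E$, and the same holds with $Y$ and $Y'$ exchanged.

**Definition 1.2 (Everlasting predictor [NNSY23]).** A predictor receives a labeled training set $S$. In each round $t=1,2,\dots$ it chooses a hypothesis $h_t:\mathcal X\to\{0,1\}$, receives a query $x_t$, and returns $h_t(x_t)$.

The predictor is *$(\alpha,\beta)$-accurate* for $\mathcal C$ if the following holds for every $\mathcal D$ and every $c\in\mathcal C$. When the training points and the queries are i.i.d. from $\mathcal D$ and $S$ is labeled by $c$,
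$$\Pr[\operatorname{dist}(h_t,c)\le\alpha\text{ for all }t]\ge1-\beta .$$

**Definition 1.3 (Privacy [NNSY23]).** An adversary chooses two training sets $S^0,S^1$ and then, adaptively, two queries $x_t^0,x_t^1$ in each round. The two inputs may differ in at most one place in total, either one training example or one query. In world $b\in\{0,1\}$ the predictor runs on $S^b,x_1^b,x_2^b,\dots$. The adversary sees the answer in every round with $x_t^0=x_t^1$.

The predictor is *$(\varepsilon,\delta)$-private* if the views of every adversary in the two worlds are $(\varepsilon,\delta)$-close. It is *private for the training set* if this holds for all adversaries that always choose $x_t^0=x_t^1$.

**Private queries.** Our main result is the following.

**Theorem 1.4 (Everlasting prediction).** The class $\mathcal C$ has an $(\varepsilon,\delta)$-private, $(\alpha,\beta)$-accurate everlasting predictor with
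$$|S|=O\Big(\frac{d}{\alpha\varepsilon^2}\,\log^{10}\frac{2d}{\alpha\beta\varepsilon\delta}\Big).$$

The proof assigns an additive privacy error $\delta_t$ to each round, and these errors sum to at most $\delta$, as advocated in [Ste24]. The labels also need not come from a concept in the class.

**Corollary 1.5 (Agnostic labels).** Let the training examples be i.i.d. from any distribution on $\mathcal X\times\{0,1\}$, and let the queries be i.i.d. from its marginal. There is an $(\varepsilon,\delta)$-private predictor with
$$|S|=\tilde O\Big(\frac d{\alpha\varepsilon^2}+\frac d{\alpha^2\varepsilon}\Big)$$
such that, with probability at least $1-\beta$, the error of every $h_t$ exceeds the best error in $\mathcal C$ by at most $\alpha$.

**Public queries.** If the queries need no protection, a further factor of $1/\varepsilon$ can be saved.

**Theorem 1.6 (Protecting the training set).** The class $\mathcal C$ has an $(\alpha,\beta)$-accurate everlasting predictor that is $(\varepsilon,\delta)$-private for the training set, with
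$$|S|=O\Big(\frac{d}{\alpha\varepsilon}\,\log^{6}\frac{2d}{\alpha\beta\varepsilon\delta}\Big).$$

A single private prediction already requires $\Omega(d/(\alpha\varepsilon))$ examples ([DF18]; see Section 7). So, up to logarithmic factors, Theorem 1.6 is optimal and Theorem 1.4 is optimal in $d$ and $\alpha$.

Three questions remain open. Theorem 1.4 is a factor $1/\varepsilon$ above the lower bound. Our predictor, like that of [NNSY23], is not computationally efficient. Finally, privacy holds for arbitrary queries, but we do not prove accuracy when adversarial queries are mixed into the stream, as [Ste24] does.

### 1.2 Techniques

In this overview, $\alpha$ and $\varepsilon$ are constants and logarithms are ignored.

**Why voting gives a quadratic bound.** The predictor of [NNSY23] works in phases, and the queries answered in one phase are the training set of the next. A phase uses $N$ voters, each trained on $m\approx d$ records. One record can change one vote on every query. The vector of $T$ average votes therefore has Euclidean sensitivity $\sqrt T/N$, and privacy requires $T\lesssim N^2$. To supply the next phase we need $T\ge Nm$. This forces $N\gtrsim d$, and so $d^2$ records in total.

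**Stable prediction from a robustness score.** Score each concept by the number of records that must be deleted to make it consistent with the data. On typical data, this score controls the distance from the concept to the target. Our voter is the center of the smallest ball that contains all concepts, after each squared distance has been discounted by the score. By strong convexity, deleting a record moves this center by $O(1)$ in Euclidean norm over $m$ test points *together*. On random queries, the sensitivity of the average vote falls to $\sqrt{T/m}/N$. A polylogarithmic number of voters is then enough.

**From identifiability to online privacy.** This improved bound covers only random queries and deletions from typical data. Privacy must hold for all queries and all data. Call a subset of the records regular if all its large subsets have made nearly the same predictions on the queries so far. Two large regular subsets have a large intersection, so their predictions are close, even if they come from neighboring datasets. This is our counterpart of the identifiability lemma of [CDHS24].

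As in that work, the distance to regularity has sensitivity one, so we can monitor it privately. The new difficulty is that each query must be answered before we know which subsets will stay regular. We average over all large subsets with exponential weights. We prove that this average tracks every subset that is still regular at the end.

**Ideas taken from earlier work.** Privately testing a distance to instability goes back to [DL09]. Subsets all of whose large subsets are stable appear in the noninteractive mechanisms of [GKK+23, KL23, LRSS25]. Strong convexity is a classical source of stability [BE02] and was applied to robust estimators in [KMV22]. Our center is related to Minty's extension theorem for Hölder maps [Min70]. The passage from leave-one-out bounds to high-probability bounds is from [ACSZ23]. The relabeling step is from [BNS15], and its use between phases is from [NNSY23].

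### 1.3 Notation

The symbols $O(\cdot)$ and $\lesssim$ hide absolute constants, and $\tilde O(\cdot)$ also hides powers of $\log(2d/(\alpha\beta\varepsilon\delta))$. We write $\|f\|_{\mathcal D}^2=\mathbb E_{x\sim\mathcal D}f(x)^2$. For a labeled list $L$, $\operatorname{mis}_L(h)$ counts the records that $h$ mislabels. For any list $U$, $\operatorname{dis}_U(g,h)$ counts the points on which $g$ and $h$ differ. The distribution $\mathrm{Lap}(b)$ has density $e^{-|y|/b}/(2b)$.

### 1.4 Organization

Section 2 outlines the predictor. Section 3 gives the general online mechanism, and Section 4 constructs the stable predictors to which it is applied. Section 5 combines the two into one phase. Section 6 proves the results stated above, and Section 7 gives the lower bound. Standard facts are collected in Appendices A and B.

## 2 Private everlasting predictor for VC classes

This section is an informal guide to the construction and its parameters.

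**General framework.** A phase starts from a *pool* of labeled records. The first pool is $S$. Each later pool consists of the queries and answers of the preceding phase. A phase secretly selects a fraction $\Theta(\varepsilon)$ of its pool, relabels the selection by a concept $\hat c\in\mathcal C$, and builds $N$ stable voters from $O(m)$ records each. It then answers $T$ queries through the online mechanism.

**Privacy.** The online mechanism has constant privacy loss for each selected record, and the secret selection reduces this loss to $\varepsilon/2$. A query can affect other answers in two ways: through the regularity tests of its own phase, and as a record of the next pool. The first effect is small because no single query contributes much to a test.

**Utility.** The regularity tests pass as long as $T\lesssim N^2m$. The next pool needs $T\approx Nm/\varepsilon$ records, so we take $N\approx1/\varepsilon$. With $m\approx d/\alpha$, the first pool has about $d/(\alpha\varepsilon^2)$ records. The hypotheses of a phase are within about $d/m$ of its concept $\hat c$, and $\hat c$ moves by about the same amount between phases. We let $m$ grow so that these movements are summable.

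## 3 Online mechanism from identifiability

The mechanism of this section applies to any family of predictors and does not refer to the class $\mathcal C$.

**Setup.** There are $n$ records and $T$ queries. Let $\lambda\ge2$ be an integer with $\max\{n,T\}+1\le e^\lambda$, and set
$$R=48\lambda,\qquad \rho=\frac1{25000\lambda^3},\qquad \sigma=\frac1{8\sqrt\lambda}.$$
Let $\mathcal I_r=\{I\subseteq[n]:|I|\ge n-r\}$. Then $|\mathcal I_r|\le(n+1)^r\le e^{r\lambda}$.

For each dataset and each $I\subseteq[n]$, we are given a function $P_I:\mathcal X\to[0,1]$. We assume two properties.

- **(P1)** $P_I$ depends only on $I$ and on the records indexed by $I$.
- **(P2)** For every dataset, all $J,J'\in\mathcal I_{2R}$ and all $x$, we have $|P_J(x)-P_{J'}(x)|\le\omega$, where $\gamma:=\omega^2/\rho^2\le1/2$.

**Score function.** The *spread* of $I\in\mathcal I_R$ before round $t$ is
$$V_t(I)=\frac1{\rho^2}\max_{\substack{J,J'\in\mathcal I_{2R}\\ J,J'\subseteq I}}\ \sum_{q<t}\big(P_J(x_q)-P_{J'}(x_q)\big)^2 .$$
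It is nondecreasing in both $t$ and $I$, and it does not depend on records outside $I$. The score is
$$s_t=\min\Big\{R,\ \min_{I\in\mathcal I_R}\big(n-|I|+V_t(I)\big)\Big\}.$$
The score is also nondecreasing in $t$. Finally, define
$$W_t=\sum_{I\in\mathcal I_R}e^{-V_t(I)},\qquad w_t(I)=\frac{e^{-V_t(I)}}{W_t},\qquad \bar P_t=\sum_{I\in\mathcal I_R}w_t(I)P_I .$$

> **Algorithm 3.1 (Online mechanism).**
>
> Draw $\theta\sim\mathrm{Lap}(2)$. For $t=1,\dots,T$:
>
> 1. Draw $\nu_t\sim\mathrm{Lap}(4)$. If $s_t+\nu_t-\theta\ge R/2$, *halt*: use the constant hypothesis $0$ in this round and all remaining rounds.
> 2. Otherwise draw $\xi_t\sim\mathcal N(0,\sigma^2)$ and set $h_t(x)=\mathbf 1[\bar P_t(x)+\xi_t\ge1/2]$.
> 3. Receive $x_t$ and return $h_t(x_t)$.

**Properties.** The privacy guarantee needs no assumption on the records or the queries.

**Theorem 3.2 (Privacy).** Consider the game of Definition 1.3 for Algorithm 3.1.

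1. If the worlds differ in one record, the views are $(2,\,2e^{-\lambda})$-close.
2. If the worlds can differ only in the query of a fixed round $t^*$, the views are $(2\gamma,\,2e^{-\lambda})$-close.

The proof uses three deterministic lemmas. Let $\Lambda=R\lambda+R+1$, and note that $\Lambda\le100\lambda^2$.

**Lemma 3.3 (Identifiability).** For all $I,I^*\in\mathcal I_R$ and all $t\le T$,
$$\frac1{\rho^2}\sum_{q\le t}\big(P_I(x_q)-P_{I^*}(x_q)\big)^2\le2V_t(I)+2V_t(I^*)+1 .$$

*Proof.* The set $J=I\cap I^*$ belongs to $\mathcal I_{2R}$ and is contained in both $I$ and $I^*$. For the terms with $q<t$, use
$$(P_I-P_{I^*})^2\le2(P_I-P_J)^2+2(P_J-P_{I^*})^2 .$$
By (P2), the term $q=t$ contributes at most $\gamma\le1$. ∎

**Lemma 3.4 (Tracking).** If $I^*\in\mathcal I_R$ and $V_\tau(I^*)\le R$ for some $\tau\le T$, then
$$\sum_{t\le\tau}\sum_{I\in\mathcal I_R}w_t(I)\big(P_I(x_t)-P_{I^*}(x_t)\big)^2\le11\Lambda^2\rho^2 .$$

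*Proof.* Let $g_t(I)=(P_I(x_t)-P_{I^*}(x_t))^2/\rho^2$. For $t\le\tau$, the normalizer $W_t$ is nonincreasing and lies in $[e^{-R},e^{R\lambda}]$. Group the rounds by the value of $\lfloor\ln(W_1/W_t)\rfloor$. This splits $[\tau]$ into at most $\Lambda$ intervals.

Fix one interval $B$, with first round $t_0$. For $t\in B$ we have $W_t\ge W_{t_0}/e$, and so
$$w_t(I)\le e\cdot w_{t_0}(I)\,e^{-(V_t(I)-V_{t_0}(I))}.$$
For $y\ge0$, apply Lemma 3.3 at the last $t\in B$ with $V_t(I)\le V_{t_0}(I)+y$. This gives
$$\sum_{t\in B:\ V_t(I)\le V_{t_0}(I)+y}g_t(I)\le2V_{t_0}(I)+2y+2R+1 .$$
Multiply by $e^{-y}$ and integrate over $y\ge0$ to get
$$\sum_{t\in B}e^{-(V_t(I)-V_{t_0}(I))}g_t(I)\le2V_{t_0}(I)+2R+3 .$$
The entropy of $w_{t_0}$ is at most $\ln|\mathcal I_R|\le R\lambda$. Hence
$$\sum_Iw_{t_0}(I)V_{t_0}(I)=\sum_Iw_{t_0}(I)\ln\frac1{w_{t_0}(I)}-\ln W_{t_0}\le R\lambda+R .$$
Together, these bounds give
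$$\sum_{t\in B}\sum_Iw_t(I)g_t(I)\le e\,(2R\lambda+4R+3)\le11\Lambda .$$
Summing over the intervals proves the lemma. ∎

**Lemma 3.5 (Sensitivity).** Fix two inputs, each consisting of a dataset and a query sequence. Suppose that they differ either in one record, in which case let $\kappa=1$, or in the query of round $t^*$, in which case let $\kappa=\gamma$. Mark quantities of the second input by primes, and let $\mu_t=\bar P_t(x_t)$.

Then $|s_t-s'_t|\le\kappa$ for all $t$. Moreover, whenever $s_\tau<R$,
$$\sum_{t\le\tau,\ t\ne t^*}(\mu_t-\mu_t')^2\le(14\kappa\Lambda\rho)^2\le\frac{\kappa^2\sigma^2}{4\lambda}.$$
When a record is changed, the restriction $t\neq t^*$ is void.

*Proof.* The last inequality holds because
$$\frac{14\Lambda\rho}{\sigma}\le\frac{11200}{25000\sqrt\lambda}\le\frac1{2\sqrt\lambda}.$$

*Record $i$ is changed.* Suppose $s_\tau<R$, and let $I$ attain the minimum that defines $s_\tau$. Then $n-|I|\le R-1$, so $I^*=I\setminus\{i\}$ belongs to $\mathcal I_R$. By (P1) and monotonicity,
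$$P'_{I^*}=P_{I^*},\qquad V'_\tau(I^*)=V_\tau(I^*)\le V_\tau(I)<R .$$
In particular, $s'_\tau\le s_\tau+1$. This inequality is trivial when $s_\tau=R$, and the reverse inequality follows by symmetry.

Lemma 3.4 applies to both inputs with the same set $I^*$. By Jensen's inequality, both $(\mu_t)_{t\le\tau}$ and $(\mu'_t)_{t\le\tau}$ are within Euclidean distance $\sqrt{11}\Lambda\rho$ of $(P_{I^*}(x_t))_{t\le\tau}$. The triangle inequality finishes this case.

*Query $t^*$ is changed.* By (P2), $|V_t(I)-V'_t(I)|\le\gamma$ for all $t$ and $I$. Hence $|s_t-s_t'|\le\gamma$, and
$$|w'_t(I)-w_t(I)|\le(e^{2\gamma}-1)\,w_t(I)\le4\gamma\,w_t(I).$$
If $s_\tau<R$, choose $I^*\in\mathcal I_R$ with $V_\tau(I^*)<R$. Both weight vectors sum to one, so for $t\ne t^*$,
$$|\mu'_t-\mu_t|=\Big|\sum_I\big(w'_t(I)-w_t(I)\big)\big(P_I(x_t)-P_{I^*}(x_t)\big)\Big|\le4\gamma\sum_Iw_t(I)\,\big|P_I(x_t)-P_{I^*}(x_t)\big| .$$
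By Jensen's inequality and Lemma 3.4, the sum of the squares is at most $176\gamma^2\Lambda^2\rho^2$. ∎

Let $\mathcal G$ be the event that $|\theta|\le R/12$ and $|\nu_t|\le R/6$ for all $t\le T$. It fails with probability at most $(T+1)e^{-R/24}\le e^{-\lambda}$. On $\mathcal G$, a round with $s_t=R$ causes a halt and a round with $s_t\le1$ does not.

*Proof of Theorem 3.2.* We may assume that the adversary is deterministic. Let $\kappa$ be as in Lemma 3.5. The *transcript* consists of the halting round $\tau$, with $\tau=T+1$ if there is no halt, and the numbers $a_t=\mu_t+\xi_t$ for $t<\tau$, $t\ne t^*$. The view is a function of the transcript, except that the adversary also sees round $t^*$ if it submits equal queries there. In that case we include $a_{t^*}$ as well; the two inputs then coincide and the likelihood ratio is one.

A transcript determines the queries before round $\tau$ in both worlds. It therefore determines the scores and means that were used in both worlds. The Laplace and Gaussian variables are independent, so its density in world $0$ is
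$$\pi(\tau;s)\prod_{t<\tau,\ t\ne t^*}\varphi_\sigma(a_t-\mu_t).$$
Here $\varphi_\sigma$ is the density of $\mathcal N(0,\sigma^2)$, and $\pi(\tau;s)$ is the probability that Step 1 gives halting round $\tau$ on the fixed score sequence $s$. World $1$ has the same formula with primes. By Lemma 3.5 and Fact A.3, $\pi(\tau;s)\le e^\kappa\pi(\tau;s')$.

Now draw the transcript in world $0$. Set $\Delta_t=\mu_t-\mu'_t$ if $t<\tau$, $t\ne t^*$ and $s_t<R$, and set $\Delta_t=0$ otherwise. Each $\Delta_t$ is determined before $\xi_t$ is drawn. Lemma 3.5, applied at the last round $t<\tau$ with $s_t<R$, shows that always
$$\sum_t\frac{\Delta_t^2}{\sigma^2}\le\frac{\kappa^2}{4\lambda}.$$
For every $b\in\mathbb R$, the variable
$$\exp\Big(b\sum_t\frac{\Delta_t\xi_t}{\sigma^2}-\frac{b^2}2\sum_t\frac{\Delta_t^2}{\sigma^2}\Big)$$
has mean one. By Markov's inequality, $\sum_t\Delta_t\xi_t/\sigma^2\le\kappa/\sqrt2$ except with probability $e^{-\lambda}$.

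Suppose that this bound and $\mathcal G$ both hold. Then $s_t<R$ for all $t<\tau$, and the logarithm of the ratio of the Gaussian factors is
$$\sum_t\frac{2\Delta_t\xi_t+\Delta_t^2}{2\sigma^2}\le\frac\kappa{\sqrt2}+\frac{\kappa^2}{8\lambda}\le\kappa .$$
So in world $0$, the likelihood ratio exceeds $e^{2\kappa}$ with probability at most $2e^{-\lambda}$. The same argument applies with the worlds exchanged. ∎

**Lemma 3.6 (Utility).** Outside an event of probability at most $3e^{-\lambda}$ that depends only on the noise, the following holds. If $V_T([n])\le1$, then for every $c:\mathcal X\to\{0,1\}$ and all $t\le T$,
$$\operatorname{dist}(h_t,c)\le64\,\|P_{[n]}-c\|_{\mathcal D}^2 .$$

*Proof.* Assume that $\mathcal G$ holds and that $|\xi_t|\le1/4$ for all $t$. The second condition fails with probability at most $2Te^{-2\lambda}\le2e^{-\lambda}$. Since $s_t\le V_T([n])\le1$, there is no halt.

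By (P2), $|\bar P_t-P_{[n]}|\le\omega\le\rho\le1/8$ pointwise. If $h_t(x)\ne c(x)$, then $|\bar P_t(x)+\xi_t-c(x)|\ge1/2$, and so $|P_{[n]}(x)-c(x)|\ge1/8$. Now apply Markov's inequality. ∎

## 4 Stable prediction

We now construct the family $(P_I)$. A dataset has $n=8Nm$ records: $6Nm$ labeled points followed by $2Nm$ unlabeled points.

**Theorem 4.1 (Stable predictors).** There is a family $(P_I)$ that satisfies (P1) and, for every dataset,
$$|P_I(x)-P_J(x)|\le|I\triangle J|/N\qquad\text{for all }I,J,x. \tag{4.1}$$
Let $\lambda\ge\max\{2,\ln(n+1)\}$, and suppose that:

- the labeled points are i.i.d. from $\mathcal D$ and are labeled by a concept $\hat c\in\mathcal C$, which may depend on them;
- the unlabeled points are i.i.d. from $\mathcal D$, independently of the labeled points and $\hat c$.

Then, with probability at least $1-2e^{-\lambda}$,
$$\|P_{[n]}-\hat c\|_{\mathcal D}^2\lesssim\frac{d\lambda}m \tag{4.2}$$
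and
$$\|P_J-P_{[n]}\|_{\mathcal D}^2\le\frac{17\lambda r^2}{N^2m}\qquad\text{for all }r\le m/2\text{ and }J\in\mathcal I_r . \tag{4.3}$$

The important feature of (4.3) is that it gains a factor of about $1/m$ over the square of (4.1) and does not involve $d$.

### 4.1 Robust center

Let $L$ be a labeled list and $U=(u_1,\dots,u_k)$ an unlabeled list. For $v\in[0,1]^k$, define
$$\Phi(v)=\max_{h\in\mathcal C}\Big[\sum_{i=1}^k\big(v_i-h(u_i)\big)^2-\operatorname{mis}_L(h)\Big].$$
The function $\Phi(v)-\|v\|^2$ is a maximum of finitely many affine functions. Hence $\Phi$ has a unique minimizer $v^*$ on $[0,1]^k$, and
$$\Phi(v)\ge\Phi(v^*)+\|v-v^*\|^2\qquad\text{for all }v\in[0,1]^k. \tag{4.4}$$
We call $v^*$ the *center* of $(L,U)$. By uniqueness, permuting $U$ permutes the coordinates of the center in the same way.

**Lemma 4.2 (Accuracy).** If $c\in\mathcal C$ is consistent with $L$, then
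$$\sum_i\big(v^*_i-c(u_i)\big)^2\le\max_{h\in\mathcal C}\big[\operatorname{dis}_U(h,c)-\operatorname{dis}_L(h,c)\big].$$

*Proof.* Taking $h=c$ shows that the left side is at most $\Phi(v^*)$. The right side equals $\Phi(c(u_1),\dots,c(u_k))$. ∎

**Lemma 4.3 (Stability).** Let $v'$ be the center after $r$ entries in total are deleted from $L$ and $U$. Let $F$ index the remaining entries of $U$. Then
$$\sum_{i\in F}(v^*_i-v'_i)^2\le r/2 .$$

*Proof.* Suppose that $r_1$ entries are deleted from $L$ and $r_2$ from $U$, and let $\Phi'$ be the new objective. For every $v\in[0,1]^k$,
$$\Phi'(v|_F)-r_1\le\Phi(v)\le\Phi'(v|_F)+r_2 .$$
Let $A$ be the sum in the statement. Let $\tilde v$ agree with $v'$ on $F$ and with $v^*$ elsewhere. Applying (4.4) to each objective gives
$$\Phi(v^*)+A\le\Phi(\tilde v)\le\Phi'(v')+r_2,$$
$$\Phi'(v')+A\le\Phi'(v^*|_F)\le\Phi(v^*)+r_1 .$$
Adding the two inequalities gives $2A\le r$. ∎

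### 4.2 From sample points to fresh points

The next lemma adapts the forward and backward martingale argument of [ACSZ23].

**Lemma 4.4.** Let $u_1,\dots,u_{2m}$ be i.i.d. from $\mathcal D$. Let $F\subseteq[2m]$ omit at most $m/2$ indices, and let $F^+=\{k\in F:k>m\}$. For each $k\in F^+$, let $\ell^k:\mathcal X^k\to[0,1]^{F\cap[k]}$ commute with permutations of the indices in $F\cap[k]$. Then, for every $a>0$, with probability at least $1-2e^{-a}$,
$$\sum_{k\in F^+}\mathbb E_{x\sim\mathcal D}\,\ell^k_k(u_1,\dots,u_{k-1},x)\le8\max_{k\in F^+}\|\ell^k(u_1,\dots,u_k)\|_1+4a .$$

*Proof.* Let $Z_k=\ell^k_k(u_1,\dots,u_k)$. The left side equals $\sum_k\mathbb E[Z_k\mid u_1,\dots,u_{k-1}]$. By Lemma B.1, it is at most $2\sum_kZ_k+2a$ except with probability $e^{-a}$.

Let $\mathcal H_k$ be the $\sigma$-field generated by the $u_i$ with $i\notin F$ or $i>k$, together with the multiset $\{u_i:i\in F\cap[k]\}$. These $\sigma$-fields grow as $k$ decreases. By the symmetry of $\ell^k$, the variable $Z_k$ is $\mathcal H_{k-1}$-measurable. By exchangeability,
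$$\mathbb E[Z_k\mid\mathcal H_k]=\frac{\|\ell^k(u_1,\dots,u_k)\|_1}{|F\cap[k]|}\le\frac2m\,\|\ell^k(u_1,\dots,u_k)\|_1 .$$
Apply Lemma B.1 in decreasing order of $k$, and use $|F^+|\le m$. This gives $\sum_kZ_k\le4\max_k\|\ell^k\|_1+a$ except with probability $e^{-a}$. Combining the two bounds proves the lemma. ∎

### 4.3 The predictors

> **Algorithm 4.5 (Stable predictor $P_I$).**
>
> Split the index set, in a fixed way, into $N$ blocks of $6m$ labeled and $2m$ unlabeled records each.
>
> Consider block $b$, with unlabeled points $u_1,\dots,u_{2m}$. For $m<k\le2m$, take the labeled records of the block and the points $u_1,\dots,u_{k-1}$, and keep those indexed by $I$. Append $x$ as one more unlabeled point. Let $f^b_{I,k}(x)$ be the coordinate of the resulting center at the appended point.
>
> Output $\displaystyle P_I=\frac1N\sum_{b=1}^NP_I^b$, where $\displaystyle P^b_I=\frac1m\sum_{k=m+1}^{2m}f^b_{I,k}$.

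*Proof of Theorem 4.1.* Property (P1) holds by construction. Inequality (4.1) holds because $P_I^b=P_J^b$ unless block $b$ meets $I\triangle J$. Each application of Lemma 4.4 below is conditional on the labeled points and on $\hat c$.

*Accuracy.* Fix a block, with labeled list $L$ and unlabeled list $U$. By Fact B.2, except with probability $2e^{-2\lambda}$, all $h,c\in\mathcal C$ satisfy
$$\operatorname{dis}_U(h,c)\le3m\operatorname{dist}(h,c)+O(d\lambda),$$
$$\operatorname{dis}_L(h,c)\ge3m\operatorname{dist}(h,c)-O(d\lambda).$$
Apply Lemma 4.4 with $F=[2m]$, $a=2\lambda$ and $\ell^k_i=(v^*_i-\hat c(u_i))^2$, where $v^*$ is the center of $(L,(u_1,\dots,u_k))$. By Lemma 4.2 and the two bounds above, $\|\ell^k\|_1\lesssim d\lambda$ for every $k$. By convexity,
$$\|P^b_{[n]}-\hat c\|_{\mathcal D}^2\le\frac1m\sum_k\|f^b_{[n],k}-\hat c\|_{\mathcal D}^2\lesssim\frac{d\lambda}m .$$
This holds for all blocks except with probability $4Ne^{-2\lambda}\le e^{-\lambda}$. Averaging over the blocks gives (4.2).

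*Stability.* Fix a block $b$ and a set of $r_b$ deleted records in it, where $1\le r_b\le m/2$. Let $F$ index the remaining unlabeled points of the block. For $k\in F^+$ and $i\in F\cap[k]$, set $\ell^k_i=(v^*_i-v'_i)^2$. Here $v^*$ and $v'$ are the centers of $(L,(u_1,\dots,u_k))$ before and after the deletions. By Lemma 4.3, $\|\ell^k\|_1\le r_b/2$.

Apply Lemma 4.4 with $a=3r_b\lambda$, and bound each of the at most $r_b$ terms with $k\notin F$ by one. For every $J$ that makes exactly these deletions in block $b$, we get
$$\|P^b_J-P^b_{[n]}\|_{\mathcal D}^2\le\frac1m\sum_k\|f^b_{J,k}-f^b_{[n],k}\|_{\mathcal D}^2\le\frac{r_b+4r_b+12r_b\lambda}m\le\frac{17r_b\lambda}m .$$
For each size $p$, there are at most $n^p\le e^{p\lambda}$ choices of a block and $p$ records in it. So the bound holds for all choices at once, except with probability $\sum_{p\ge1}2e^{-2p\lambda}\le e^{-\lambda}$.

For $J\in\mathcal I_r$ we have $\sum_b\sqrt{r_b}\le\sum_br_b\le r$. The triangle inequality now gives (4.3). ∎

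## 5 Private prediction for a bounded number of queries

A phase has integer parameters $\lambda\ge2$, $m$, $N$ and $T$. Let $n=8Nm$, $M=6Nm$ and $K=\lceil208/\varepsilon\rceil$. For a sufficiently large absolute constant $C_0$, we require
$$\max\{n,T\}+1\le e^\lambda,\qquad m\ge192\lambda,\qquad N^2\ge C_0\Big(\frac{\lambda^9T}m+\lambda^{10}\Big). \tag{5.1}$$

> **Algorithm 5.1 (One phase).**
>
> **Input:** an ordered pool of $Kn$ labeled records.
>
> 1. Cut the pool into $n$ consecutive groups of size $K$, and select one uniformly random record from each group.
> 2. Let $L$ consist of the first $M$ selected records. Discard the labels of the other selected records.
> 3. Among the labelings of the points of $L$ that are realized by $\mathcal C$, sample a labeling $g$ with probability proportional to $e^{-\operatorname{mis}_L(g)}$. Let $\hat c\in\mathcal C$ realize $g$, chosen by a fixed rule from $g$ and the points of $L$.
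> 4. Form a dataset from the points of $L$, labeled by $g$, followed by the unlabeled points. Answer $T$ queries by Algorithm 3.1 with the predictors of Algorithm 4.5.

Below, $L$ always carries its original labels. By (4.1), property (P2) holds with $\omega=4R/N$. Indeed, this gives $\gamma=O(\lambda^8/N^2)$, which is at most $1/2$ by (5.1).

**Privacy.** We treat the pool and the queries separately.

**Lemma 5.2 (Privacy).** Assume (5.1).

1. If the worlds differ in one pool record, the views are $(\varepsilon/2,\,2e^{-\lambda})$-close.
2. Suppose also that $N^2\ge C_0\lambda^8/\varepsilon$. If the worlds can differ only in the query of one fixed round, the views are $(\varepsilon/2,\,2e^{-\lambda})$-close.

*Proof.* For the second claim, condition on Steps 1–3 and apply Theorem 3.2. The extra assumption gives $2\gamma\le\varepsilon/2$.

For the first claim, fix the adversary and an event $E$. For a list $z$ of selected records, let $Q_z$ be the probability of $E$ when Steps 2–4 run on $z$. We first show that
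$$Q_z\le104\,Q_{z'}+2e^{-\lambda}\qquad\text{if $z$ and $z'$ differ only in position $i$.} \tag{5.2}$$
If $i>M$, Step 3 is the same for both lists, and (5.2) follows from Theorem 3.2.

If $i\le M$, we follow the argument of [BNS15]. Let $g_0$ be the restriction of $g$ to the positions other than $i$. The possible values of $g_0$ are the same for both lists, and each has one or two extensions to position $i$. The total weight of these extensions is $e^{-\operatorname{mis}(g_0)}$ times a factor in $[e^{-1},1+e^{-1}]$. Hence the two laws of $g_0$ differ pointwise by a factor of at most $(1+e)^2<14$. Given $g_0$, the datasets formed in Step 4 differ only in record $i$. Theorem 3.2 and the bound $14e^2<104$ now give (5.2).

Let $p_0$ and $p_1$ be the probabilities of $E$ in the two worlds. Let $p$ be its probability in world $0$, given that the changed record is selected. Averaging (5.2) over the selections in world $1$ gives $p\le104p_1+2e^{-\lambda}$. The two runs coincide when the changed record is not selected. Therefore
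$$p_0\le p_1+\frac pK\le\Big(1+\frac{104}K\Big)p_1+2e^{-\lambda}\le e^{\varepsilon/2}p_1+2e^{-\lambda}.$$
The other direction is symmetric. ∎

**Utility.** Call a random pool *fresh* if each of its points has law $\mathcal D$ and is independent of all preceding points and labels. The labels are otherwise arbitrary.

**Lemma 5.3 (Utility).** Assume (5.1). Let the pool be fresh, and let the queries be i.i.d. from $\mathcal D$ and independent of the pool. There is an absolute constant $C$ such that, with probability at least $1-8e^{-\lambda}$, all of the following hold.

1. $\operatorname{mis}_L(\hat c)\le\min_{c\in\mathcal C}\operatorname{mis}_L(c)+(d+1)\lambda$.
2. $\operatorname{dist}(\hat c,c)\le C\,(\operatorname{mis}_L(c)+d\lambda)/M$ for every $c\in\mathcal C$.
3. $\operatorname{dist}(h_t,\hat c)\le Cd\lambda/m$ for every $t\le T$.

*Proof.* Condition on the selected positions. Step 3 chooses among at most $(M+1)^d\le e^{d\lambda}$ labelings. By Fact A.2, the first claim fails with probability at most $e^{-\lambda}$.

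The first claim implies that $\operatorname{dis}_L(\hat c,c)\le2\operatorname{mis}_L(c)+(d+1)\lambda$ for every $c\in\mathcal C$. The points of $L$ are i.i.d., so Fact B.2 gives the second claim, with a further failure probability of $e^{-\lambda}$.

The unlabeled points come after $L$ in the pool. They are therefore i.i.d. and independent of $(L,\hat c)$, and Theorem 4.1 applies. Condition on a dataset that satisfies (4.2) and (4.3). Note that $2R\le m/2$ by (5.1).

For $J\in\mathcal I_{2R}$, the variables $(P_J(x_t)-P_{[n]}(x_t))^2/\omega^2$ are i.i.d. and lie in $[0,1]$. Apply Lemma B.1 with $a=(2R+1)\lambda$, and take a union bound over $J$. Except with probability $e^{-\lambda}$, every $J\in\mathcal I_{2R}$ satisfies
$$\sum_{t\le T}\big(P_J(x_t)-P_{[n]}(x_t)\big)^2\le2T\,\frac{17\lambda(2R)^2}{N^2m}+\omega^2(2R+1)\lambda\lesssim\frac{\lambda^3T}{N^2m}+\frac{\lambda^4}{N^2}.$$
By the triangle inequality and the value of $\rho$,
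$$V_T([n])\lesssim\frac1{N^2}\Big(\frac{\lambda^9T}m+\lambda^{10}\Big).$$
So $V_T([n])\le1$ when $C_0$ is large enough. Lemma 3.6 and (4.2) give the third claim. The failure probabilities add up to $(1+1+2+1+3)e^{-\lambda}=8e^{-\lambda}$. ∎

## 6 Everlasting prediction

### 6.1 Private queries

Choose sufficiently large integer constants $C_1$ and $C_2$, and then a sufficiently large $C_3$. For $j\ge1$, set
$$\lambda_j=j\Big\lceil C_3\ln\frac{2d}{\alpha\beta\varepsilon\delta}\Big\rceil,\qquad N_j=C_1K\lambda_j^9,\qquad m_j=j^3\Big\lceil\frac{C_2d\lambda_1}\alpha\Big\rceil,$$
$$n_j=8N_jm_j,\qquad T_j=Kn_{j+1}.$$

> **Algorithm 6.1 (Everlasting predictor).**
>
> **Input:** a training set $S$ of size $Kn_1$.
>
> For $j=1,2,\dots$, run Algorithm 5.1 with parameters $(\lambda_j,m_j,N_j,T_j)$ and fresh randomness. The pool of phase $1$ is $S$. The pool of phase $j+1$ consists of the $T_j$ pairs $(x_t,h_t(x_t))$ from phase $j$, in order.

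*Proof of Theorem 1.4.* The training set has size $Kn_1=O(d\lambda_1^{10}/(\alpha\varepsilon^2))$, as claimed.

*Parameters.* We have $n_j=j^{12}n_1$, so $T_j\le2^{15}KN_jm_j$. For large $C_1$, this gives the last condition of (5.1), and also $N_j^2\ge C_0\lambda_j^8/\varepsilon$. The condition $m_j\ge192\lambda_j$ holds once $C_2\ge192$.

For large $C_3$ we have $2^{13}Kn_1\le e^{\lambda_1/2}$ and $e^{-\lambda_1/2}\le\min\{\beta,\delta\}/20$. Since $(j+1)^{12}\le2^{12j}$, it follows that
$$n_j+1\le T_j+1\le e^{\lambda_j/2},\qquad \sum_{j\ge1}e^{-\lambda_j/2}\le\frac{\min\{\beta,\delta\}}{10}. \tag{6.1}$$
So Lemmas 5.2 and 5.3 apply in every phase.

*Privacy.* We may assume that the adversary is deterministic. The pool is the only state passed from one phase to the next. If a phase has no differing query, the adversary's view determines the next pool.

Suppose first that $S^0\ne S^1$. By Lemma 5.2, the views of phase $1$ are $(\varepsilon/2,2e^{-\lambda_1})$-close. Given that view, the rest of the interaction has the same law in both worlds. This suffices, because $2e^{-\lambda_1}\le\delta$.

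Next suppose that $S^0=S^1$ and that the queries can differ only in a fixed round $t$, which lies in phase $j$. We compare the two worlds phase by phase, conditioning each time on the view so far.

- The phases before $j$ have the same law in both worlds, and they determine the pool of phase $j$.
- The views of phase $j$ are $(\varepsilon/2,2e^{-\lambda_j})$-close, by the second claim of Lemma 5.2.
- The pool of phase $j+1$ is then determined except for the record of round $t$, whose label may be hidden. Any two pools that can occur, in either world, differ only in this record. By the first claim of Lemma 5.2, the views of phase $j+1$ are $(\varepsilon/2,2e^{-\lambda_{j+1}})$-close, whatever the conditional law of the hidden label.
- The later phases have the same conditional law in both worlds.

By Fact A.1, the full views are $(\varepsilon,\delta_t)$-close with $\delta_t=4e^{-\lambda_j}$. By (6.1),
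$$\sum_t\delta_t=\sum_j4T_je^{-\lambda_j}\le\delta .$$

Finally, let the adversary choose the differing round $t^*\in\mathbb N\cup\{\infty\}$ adaptively. For each finite $t$, consider a modified adversary that acts like the original, except that it switches to equal queries forever if the original would choose a differing round other than $t$. For every event $E$, the two adversaries give $E\cap\{t^*=t\}$ the same probability in each world. Hence
$$\Pr\nolimits_0[E,\ t^*=t]\le e^\varepsilon\Pr\nolimits_1[E,\ t^*=t]+\delta_t .$$
For $t^*=\infty$, the two probabilities are equal. Summing over $t$, and arguing symmetrically, proves $(\varepsilon,\delta)$-privacy.

*Utility.* When the queries are i.i.d., every pool is fresh and is independent of the queries of its phase. Let $c_0=c$ be the target. Let $c_j$, $L_j$ and $M_j$ denote $\hat c$, $L$ and $M$ in phase $j$. With the constant $C$ of Lemma 5.3, set
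$$\eta_0=0,\qquad \eta_j=\frac{Cd\lambda_j}{m_j}\le\frac{C\alpha}{C_2j^2}\quad(j\ge1).$$

We have $\operatorname{mis}_{L_1}(c_0)=0$. For $j\ge2$, condition on the set $B_j$ of the $M_j$ rounds whose records are selected into $L_j$. This set is independent of all earlier phases. In each round $t\in B_j$, both $h_t$ and $c_{j-1}$ are fixed before $x_t$ is drawn. By Lemma B.1, except with probability $e^{-\lambda_j}$,
$$\operatorname{mis}_{L_j}(c_{j-1})\le2\sum_{t\in B_j}\operatorname{dist}(h_t,c_{j-1})+\lambda_j . \tag{6.2}$$

By a union bound, (6.2) and the conclusions of Lemma 5.3 hold in all phases, except with probability $\sum_j9e^{-\lambda_j}\le\beta$. On this event, every hypothesis of phase $j$ is within distance $\eta_j$ of $c_j$. Moreover,
$$\operatorname{dist}(c_j,c_{j-1})\le\frac{C\,(2M_j\eta_{j-1}+\lambda_j+d\lambda_j)}{M_j}\le2C\eta_{j-1}+\eta_j .$$
By the triangle inequality, every $h_t$ satisfies
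$$\operatorname{dist}(h_t,c)\le(2C+2)\sum_{j\ge1}\eta_j .$$
This is at most $\alpha$ when $C_2$ is large enough. ∎

*Proof of Corollary 1.5.* In phase $1$ only, replace $N_1$ by $\max\{N_1,\lceil1/\alpha\rceil\}$, and enlarge the training set accordingly. Keep $T_1$ and all later parameters. For large $C_3$, the conditions of Lemmas 5.2 and 5.3 still hold. The privacy proof is unchanged, and $|S|$ has the stated order.

Now $M_1\ge C_2d\lambda_1/\alpha^2$. By the last part of Fact B.2 and the first claim of Lemma 5.3, the excess error of $c_1$ is $O(\alpha/\sqrt{C_2})$, with an additional failure probability of $e^{-\lambda_1}$. The utility argument above, started from $c_1$, gives $\operatorname{dist}(h_t,c_1)=O(\alpha/C_2)$ for all $t$. By (6.1), the total failure probability is at most $\beta$. Taking $C_2$ large completes the proof. ∎

### 6.2 Public queries

Here one short phase is enough. Its queries then serve as public unlabeled data for the learner of [BNS13, ABM19].

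*Proof of Theorem 1.6.* With constants chosen in the same order as before, set
$$\lambda=\Big\lceil C_3\ln\frac{2d}{\alpha\beta\varepsilon\delta}\Big\rceil,\qquad T=m=\Big\lceil\frac{C_2d\lambda}\alpha\Big\rceil,\qquad N=C_1\lambda^5 .$$
Let $|S|=8KNm=O(d\lambda^6/(\alpha\varepsilon))$. Then (5.1) holds, and $|S|+1\le e^\lambda$.

Answer the first $T$ queries by Algorithm 5.1 with pool $S$. Then, using only $x_1,\dots,x_T$, form a set $H\subseteq\mathcal C$ that contains one concept for each realizable labeling of these points. Sample $h\in H$ with probability proportional to $\exp(-\varepsilon\operatorname{mis}_S(h)/4)$, and use $h$ in all later rounds.

*Privacy.* The view of the first $T$ rounds determines $H$. Lemma 5.2 and Facts A.1 and A.2 show that the views are $(\varepsilon,2e^{-\lambda})$-close.

*Utility.* By Lemma 5.3, the first $T$ hypotheses have error $O(d\lambda/m)$. Some $h^*\in H$ agrees with $c$ on $x_1,\dots,x_T$. By Fact B.2, applied first to the queries and then to $S$,
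$$\operatorname{dist}(h^*,c)\lesssim\frac{d\lambda}m,\qquad \operatorname{mis}_S(h^*)\lesssim|S|\,\frac{d\lambda}m .$$
Since $|H|\le e^{d\lambda}$, Fact A.2 gives $\operatorname{mis}_S(h)\le\operatorname{mis}_S(h^*)+4(d+1)\lambda/\varepsilon$. Because $\varepsilon|S|\ge m$, Fact B.2 for $S$ gives $\operatorname{dist}(h,c)\lesssim d\lambda/m$.

These bounds all hold except with probability $O(e^{-\lambda})$. Large $C_2$ and $C_3$ give the required error, failure probability and privacy. ∎

## 7 Lower bound

The following bound is essentially due to Dwork and Feldman [DF18]. We include a coupling proof for the definitions used here.

**Proposition 7.1.** Let $d\ge2$, $\alpha,\beta\le1/8$ and $\delta\le\varepsilon\le1$. Every $(\alpha,\beta)$-accurate predictor that is $(\varepsilon,\delta)$-private for the training set has
$$|S|\ge\frac{d-1}{48\,\alpha\varepsilon}.$$

*Proof.* Take shattered points $z_0,\dots,z_{d-1}$. Let $\mathcal D$ give mass $8\alpha/(d-1)$ to each $z_i$ with $i\ge1$, and the remaining mass to $z_0$. For every target, $h_1$ errs on a uniformly random one of $z_1,\dots,z_{d-1}$ with probability at most $1/8+\beta\le1/4$.

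Average over the labelings of the shattered set. We obtain an index $i\ge1$ and two targets that differ on this set only at $z_i$, for which the probabilities of the event $h_1(z_i)=1$ differ by at least $1/2$.

Couple the two training sets by using the same points. In expectation, they differ in $8\alpha|S|/(d-1)$ records. An adversary can ask $z_i$ as its first query, so changing one record changes the probability of $h_1(z_i)=1$ by at most $e^\varepsilon-1+\delta\le3\varepsilon$. Hence $1/2\le24\alpha\varepsilon|S|/(d-1)$. ∎

## References

[ABM19] N. Alon, R. Bassily, S. Moran. Limits of private learning with access to public data. NeurIPS 2019.

[ACSZ23] I. Aden-Ali, Y. Cherapanamjeri, A. Shetty, N. Zhivotovskiy. Optimal PAC bounds without uniform convergence. FOCS 2023.

[ALMM19] N. Alon, R. Livni, M. Malliaris, S. Moran. Private PAC learning implies finite Littlestone dimension. STOC 2019.

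[AUZ23] H. Asi, J. Ullman, L. Zakynthinou. From robustness to privacy and back. ICML 2023.

[BBL05] S. Boucheron, O. Bousquet, G. Lugosi. Theory of classification: a survey of some recent advances. ESAIM: Probability and Statistics 9, 2005.

[BE02] O. Bousquet, A. Elisseeff. Stability and generalization. JMLR 2, 2002.

[BLM20] M. Bun, R. Livni, S. Moran. An equivalence between private classification and online prediction. FOCS 2020.

[BNS13] A. Beimel, K. Nissim, U. Stemmer. Private learning and sanitization: pure vs. approximate differential privacy. RANDOM 2013.

[BNS15] A. Beimel, K. Nissim, U. Stemmer. Learning privately with labeled and unlabeled examples. SODA 2015.

[BTT18] R. Bassily, O. Thakkar, A. Thakurta. Model-agnostic private learning. NeurIPS 2018.

[CDHS24] H. Chen, J. Ding, Y. Hua, D. Steurer. Private edge density estimation for random graphs: optimal, efficient and robust. arXiv, May 2024.

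[DF18] C. Dwork, V. Feldman. Privacy-preserving prediction. COLT 2018.

[DL09] C. Dwork, J. Lei. Differential privacy and robust statistics. STOC 2009.

[DMNS06] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.

[DR14] C. Dwork, A. Roth. The algorithmic foundations of differential privacy. Foundations and Trends in Theoretical Computer Science 9, 2014.

[GKK+23] B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, R. Meka, C. Zhang. User-level differential privacy with few examples per user. NeurIPS 2023.

[HKMN23] S. Hopkins, G. Kamath, M. Majid, S. Narayanan. Robustness implies privacy in statistical estimation. STOC 2023.

[KL23] N. Kohli, P. Laskowski. Differential privacy for black-box statistical analyses. PoPETs 2023.

[KMV22] P. Kothari, P. Manurangsi, A. Velingker. Private robust estimation by stabilizing convex relaxations. COLT 2022.

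[LRSS25] E. Linder, S. Raskhodnikova, A. Smith, T. Steinke. Privately evaluating untrusted black-box functions. STOC 2025.

[LZCW21] C. Liu, Y. Zhu, K. Chaudhuri, Y.-X. Wang. Revisiting model-agnostic private learning: faster rates and active learning. JMLR 22, 2021.

[Min70] G. Minty. On the extension of Lipschitz, Lipschitz–Hölder continuous, and monotone functions. Bulletin of the AMS 76, 1970.

[MT07] F. McSherry, K. Talwar. Mechanism design via differential privacy. FOCS 2007.

[MY26] S. Moran, C. Yan. Nearly linear private learning of Littlestone classes. arXiv:2610.23160, 2026.

[NB20] A. Nandi, R. Bassily. Privately answering classification queries in the agnostic PAC model. ALT 2020.

[NNSY23] M. Naor, K. Nissim, U. Stemmer, C. Yan. Private everlasting prediction. NeurIPS 2023.

[Ste24] U. Stemmer. Private truly-everlasting robust-prediction. ICML 2024.

## A Differential privacy background

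**Fact A.1 (Composition [DR14]).** Closeness is preserved by post-processing. Suppose that $Y,Y'$ are $(\varepsilon_1,\delta_1)$-close. Suppose also that, for every $y$, the law of $Z$ given $Y=y$ and the law of $Z'$ given $Y'=y$ are $(\varepsilon_2,\delta_2)$-close. Then $(Y,Z)$ and $(Y',Z')$ are $(\varepsilon_1+\varepsilon_2,\delta_1+\delta_2)$-close.

**Fact A.2 (Exponential mechanism [MT07]).** Sample $h$ from a finite set $H$ with probability proportional to $e^{-b\operatorname{mis}_L(h)}$. With probability at least $1-e^{-a}$,
$$\operatorname{mis}_L(h)\le\min_{g\in H}\operatorname{mis}_L(g)+\frac{\ln|H|+a}b .$$
If $H$ does not depend on $L$, the outputs on two lists that differ in one record are $(2b,0)$-close.

**Fact A.3 (Sparse vector [DR14, Theorem 3.23]).** Let $\theta\sim\mathrm{Lap}(2)$ and $\nu_1,\dots,\nu_T\sim\mathrm{Lap}(4)$ be independent. Let $\pi(\tau;s)$ be the probability that $\tau$ is the first index with $s_\tau+\nu_\tau-\theta\ge R/2$, where $\tau=T+1$ means that there is no such index. If $|s_t-s'_t|\le\kappa$ for all $t\le\min\{\tau,T\}$, then $\pi(\tau;s)\le e^\kappa\pi(\tau;s')$.

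To see this, shift $\theta$ by $\kappa$ and, if $\tau\le T$, shift $\nu_\tau$ by $2\kappa$. This maps the event for $s$ into the event for $s'$. Each shift changes the density by a factor of at most $e^{\kappa/2}$.

## B Concentration inequalities

**Lemma B.1 (Adapted sums).** Let $Z_1,\dots,Z_k\in[0,1]$ be adapted to a filtration, and let $p_i$ be the conditional mean of $Z_i$ given the past. For $a>0$, each of the following fails with probability at most $e^{-a}$:
$$\sum_iZ_i\le2\sum_ip_i+a,\qquad\qquad \sum_ip_i\le2\sum_iZ_i+2a .$$

*Proof.* By convexity, the conditional mean of $e^{bZ_i}$ is at most $\exp((e^b-1)p_i)$ for every real $b$. Hence $\exp(b\sum_iZ_i-(e^b-1)\sum_ip_i)$ has mean at most one. Apply Markov's inequality with $b=1$ and with $b=-1$, using $e-1\le2$ and $1-1/e\ge1/2$. ∎

**Fact B.2 (VC bounds; see [BBL05, Sections 3 and 5.1]).** The class $\mathcal C$ realizes at most $(M+1)^d$ labelings of any $M$ points.

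Let $U$ consist of $M$ i.i.d. points from $\mathcal D$, and let $a\ge1$. With probability at least $1-e^{-a}$, all $g,h\in\mathcal C$ satisfy
$$\big|\operatorname{dis}_U(g,h)-M\operatorname{dist}(g,h)\big|\le\tfrac12M\operatorname{dist}(g,h)+O\big(d\ln(M+1)+a\big).$$
This is the Vapnik–Chervonenkis relative deviation inequality for the sets $\{g\ne h\}$, followed by the AM–GM inequality.

Finally, for $M$ i.i.d. labeled examples, with probability at least $1-e^{-a}$, the empirical and true errors of every $h\in\mathcal C$ differ by $O\big(\sqrt{(d\ln(M+1)+a)/M}\big)$.
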